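\documentclass[aps,prd,nofootinbib,onecolumn,secnumarabic]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Global dynamics and perturbative viability of varying $G$ and $\Lambda$ cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viability of the cosmology obtained from the ADM Lagrangian with dynamical $G$ and $\Lambda(G)$, which has so far been assessed on homogeneous solutions. A hidden constraint forces $G$ to be constant on the ADM slices. For every $\Lambda(G)$, the scalar mode then has sound speed $c_s^2=1-4H G/(\mu\dot G)$, where $\mu$ is the interaction parameter, and the linearized equations are ill-posed when $c_s^2<0$. This excludes the $\Lambda$CDM-like critical point, where $c_s^2=-1$, and every phantom phase. For power-law potentials we find the global attractor for all exponents and all $\mu>0$. For any positive $\Lambda(G)$ with $|d\ln\Lambda/d\ln G|\le2$, every expanding solution with dust becomes unstable within a time which we bound sharply. A second bound shows that no power law gives a stable history from nucleosynthesis to an accelerated attractor unless $\mu\gtrsim10^{10}$. Finally, we prove that a stable and subluminal accelerating universe exists if and only if $\mu>4$. We give an exact one with radiation, matter and dark energy eras, and show that it is robust under changes of the initial data.
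\end{abstract}

\maketitle

\section{Introduction}

Cosmological observations describe a spatially flat universe which has passed through a radiation era and a matter era and now accelerates \cite{riess,planck}. The acceleration is attributed either to a new source in Einstein's equations or to a change of the gravitational action \cite{clifton}. In many theories of the second kind Newton's constant is a field. Brans-Dicke theory \cite{bd} is the classical example, and the renormalization group gives an independent reason for $G$ and $\Lambda$ to run \cite{reuter,rw}.

Bonanno, Esposito and Rubano \cite{ber} introduced the running in the ADM Lagrangian, with a kinetic term for $G$ of strength $\mu$. Exact solutions were found in \cite{noether,noether2}, background data were fitted in \cite{ester}, and a fractional extension has recently been studied in \cite{frac}. The critical points for power-law and exponential potentials were determined by Paliathanasis \cite{pal}, who concluded that the theory provides the basic cosmological eras, including a $\Lambda$CDM-like one. The role of $\mu$ was left undetermined.

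Critical points describe homogeneous solutions, and linearization describes them only locally. The perturbation theory of this action was posed as an open problem in \cite{ber}, and we know of no solution to it. Perturbations have been studied in other models, where the running is imposed on Einstein's equations \cite{br,grande}.

In this work we derive the linear perturbations and combine them with a global analysis of the background. Both are governed by the single variable
\begin{equation}
\xi=\mu\,\frac{d\ln G}{d\ln a}. \label{xi}
\end{equation}
The perturbations are ill-posed in the strip $0<\xi<4$, while dust and radiation drive $\xi$ towards $2$ and $3$. The eras found in \cite{pal} with negligible potential energy and nonzero matter density therefore cannot be used. We determine how long a solution can avoid the strip, and we construct potentials for which it does so forever.

The paper is arranged as follows. Section \ref{sec2} contains the field equations and the hidden constraint. The perturbations are treated in Section \ref{sec3}. Section \ref{sec4} gives the global attractors, the bounds on the stable eras and the exact solution. We summarize in Section \ref{sec5}.

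\section{Field equations in varying $G$ and $\Lambda$ cosmology}
\label{sec2}

We absorb a factor $8\pi$ in the matter variables and set $\phi=\ln G$. The action of \cite{ber} is
\begin{equation}
S=\int dt\,d^3x\,\frac{N\sqrt h}{2G}\left(K_{ij}K^{ij}-K^2+R-2\Lambda(G)-\mu\,g^{\alpha\beta}\phi_{,\alpha}\phi_{,\beta}\right)+S_m , \label{action}
\end{equation}
with $\mu\neq0$ and $\Lambda$ of class $C^2$. Here $N$ is the lapse, $h_{ij}$ is the metric of the slices, with connection $D_i$ and scalar curvature $R$, and $K=\nabla_\alpha n^\alpha$ for the future unit normal $n^\alpha$. Matter is minimally coupled. It consists of dust and radiation, labelled by $I=m,r$, with $w_m=0$ and $w_r=1/3$. As in \cite{pal}, we write
\begin{equation}
V=\frac{\Lambda}{G},\qquad \lambda=\frac{d\ln V}{d\ln G}=\frac{d\ln \Lambda}{d\ln G}-1 .
\end{equation}

For the flat FLRW metric with $N=1$, the field equations are
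\begin{align}
3H^2&=\tfrac12\mu\dot\phi^2+G(V+\rho_m+\rho_r), \label{fried}\\
\dot H&=H\dot\phi-\tfrac12\mu\dot\phi^2-\tfrac12G\left(\rho_m+\tfrac43\rho_r\right), \label{hdot}\\
\frac{d}{dt}\left(\frac{\mu a^3\dot\phi}{G}\right)&=a^3\left(\rho_m+\rho_r+V-V_{,\phi}\right), \label{kg}
\end{align}
with $\rho_m\propto a^{-3}$ and $\rho_r\propto a^{-4}$. They are equivalent to Eqs.~(14), (15) and (17) of \cite{ber} with fluid sources.

Away from homogeneity there is one more equation, because (\ref{action}) depends on the foliation. To find it we describe the slices as the level sets of a field $T$, as is done in Ho\v rava gravity \cite{bps}. Put $F=1/G$. The Gauss relation and an integration by parts give
\begin{equation}
\tfrac12F\left(K_{ij}K^{ij}-K^2+R\right)\simeq\tfrac12F\,{}^{(4)}\!R+F_{,\alpha}\left(Kn^\alpha-n^\beta\nabla_\beta n^\alpha\right). \label{cov}
\end{equation}
Only the last term involves $T$. A variation of $T$ changes the normal by the spatial vector $\epsilon_i=-ND_i\delta T$. After the derivatives are moved off $\epsilon$, the second derivatives of $F$ cancel, and
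\[
\delta S=2\int d^4x\sqrt{-g}\;\epsilon_i\left(Kh^{ij}-K^{ij}\right)D_jF .
\]
The action $S[g,\phi,T,\text{matter}]$ is generally covariant, so the $T$ equation follows from the others. Hence every solution of the theory satisfies
\begin{equation}
D_i\left[N^2\left(Kh^{ij}-K^{ij}\right)D_jF\right]=0. \label{hidden}
\end{equation}
Multiplying by $F$ and integrating, we obtain the following statement, which is not restricted to linear order. \emph{On a closed connected slice on which $Kh^{ij}-K^{ij}$ is positive definite, $G$ is constant.} In FLRW this tensor equals $2Hh^{ij}$, so the statement covers all solutions close to an expanding FLRW universe with toroidal slices. At linear order (\ref{hidden}) reads $H\,\partial^2\delta G=0$. A similar consistency equation is known in nonprojectable Ho\v rava gravity \cite{hkl}. For a different action, with externally prescribed $G$, the restriction $G=G(t)$ appears as a sufficient condition in \cite{gionti}.

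Conversely, if $G=G(t)$ then (\ref{hidden}) holds identically. If also $\dot G\ne0$, covariance implies that the $\phi$ equation follows from the metric and matter equations. In this sector we may set $T=\pm\phi$. With $\mathcal X=-\frac12(\nabla\phi)^2$, two integrations by parts in (\ref{cov}) give the Lagrangian
\begin{equation}
e^{-\phi}\left[\tfrac12{}^{(4)}\!R+(\mu-2+\ln\mathcal X)\,\mathcal X+\tfrac12\ln\mathcal X\,\Box\phi\right]-V . \label{horn}
\end{equation}
Thus the cosmological sector of (\ref{action}) is a Horndeski theory \cite{horndeski}, though not a Brans-Dicke one.

\section{Linear perturbations}
\label{sec3}

\subsection{Scalar modes}

Consider a background with $H>0$ and $\dot\phi\ne0$, and a Fourier mode with $k\neq0$. By (\ref{hidden}), $\delta G=0$. For $G=G(t)$, the lapse equation, the shift equation and the trace-free (TF) part of the $h_{ij}$ equation are
\begin{gather}
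K^2-K_{ij}K^{ij}+R=\frac{\mu\dot\phi^2}{N^2}+2\Lambda+2GT_{\alpha\beta}n^\alpha n^\beta,\qquad
D_jK^j{}_i-D_iK=GT_{i\alpha}n^\alpha, \nonumber\\
\left[(\partial_t-\mathcal L_{\vec N})\frac{\sqrt h\,K^i{}_j}{G}\right]^{\rm TF}
=\frac{\sqrt h}{G}\left[D^iD_jN-NR^i{}_j+NGh^{il}T_{lj}\right]^{\rm TF}. \label{adm}
\end{gather}
For $k\ne0$ the trace equation follows from these and from matter conservation, by spatial covariance. As noted above, the $\phi$ equation then follows too. So (\ref{adm}) and the fluid equations are the complete linear system. Tensor modes propagate with unit speed, and vector modes do not propagate.

For the scalar modes we fix the spatial coordinates completely by writing
\[
N=1+\alpha,\qquad N_i=\partial_i\psi,\qquad h_{ij}=a^2e^{2\zeta}\delta_{ij}.
\]
The fluid velocities have covariant components $-\partial_iv_I$. We define
\[
\beta_I=G(\rho_I+p_I),\qquad \delta_I=\frac{\delta\rho_I}{\rho_I+p_I},\qquad M=\mu\dot\phi^2 .
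\]
Then $K^i{}_j=(H+\dot\zeta-H\alpha)\delta^i_j-a^{-2}\partial_i\partial_j\psi$ and $R=4k^2\zeta/a^2$, and (\ref{adm}) becomes
\begin{gather}
6H(\dot\zeta-H\alpha)+\frac{2k^2}{a^2}(\zeta+H\psi)=-M\alpha+\sum_I\beta_I\delta_I, \label{p1}\\
H\alpha-\dot\zeta=\frac12\sum_I\beta_Iv_I, \label{p2}\\
\dot\psi+(H-\dot\phi)\psi+\alpha+\zeta=0. \label{p3}
\end{gather}
The fluid equations are the usual ones,
\begin{equation}
\dot\delta_I=-3\dot\zeta-\frac{k^2}{a^2}(v_I+\psi),\qquad \dot v_I=\alpha+w_I(\delta_I+3Hv_I). \label{p4}
\end{equation}

In the quadratic action, $\dot\zeta$ and $\alpha$ enter the gravitational kinetic term as $(a^3/G)[\frac12M\alpha^2-3(\dot\zeta-H\alpha)^2]$. By (\ref{p2}) the second square contains no time derivative, and the first contributes $a^3M\dot\zeta^2/(2GH^2)$. The new mode is therefore a ghost for $\mu<0$. From now on we take $\mu>0$.

We introduce the variables
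\[
\Psi=-\zeta-H\psi,\qquad u_I=v_I+\psi,\qquad \Delta_I=\delta_I+3Hv_I,\qquad Z=M\alpha .
\]
Equations (\ref{p1}) and (\ref{p2}) give the constraint
\begin{equation}
Z=\frac{2k^2}{a^2}\Psi+\sum_I\beta_I\Delta_I . \label{poisson}
\end{equation}
Equations (\ref{p2}), (\ref{p3}) and (\ref{hdot}) give
\begin{equation}
\dot\Psi+H\Psi=\frac12\sum_I\beta_Iu_I+\frac12Mc_s^2\,\psi, \label{psidot}
\end{equation}
where
\begin{equation}
c_s^2=1-\frac{4H}{\mu\dot\phi}=1-\frac4\xi . \label{cs}
\end{equation}
We differentiate (\ref{poisson}), using $\dot\beta_I=[\dot\phi-3H(1+w_I)]\beta_I$. The terms $k^2\beta_Iu_I$ cancel, and we arrive at the system
\begin{align}
\dot Z&=\frac{k^2}{a^2}Mc_s^2\,\psi-3HZ+\dot\phi\sum_J\beta_J\Delta_J+3\left(H\dot\phi-\frac M2\right)\sum_J\beta_J(u_J-\psi), \label{s1}\\
\dot\psi&=-\frac ZM+\dot\phi\,\psi+\Psi, \label{s2}\\
\dot\Delta_I&=-\frac{k^2}{a^2}u_I+3Hw_I\Delta_I+3\dot H(u_I-\psi)+\frac32\sum_J\beta_J(u_J-\psi), \label{s3}\\
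\dot u_I&=w_I\Delta_I+\dot\phi\,\psi+\Psi . \label{s4}
\end{align}
With $\Psi$ taken from (\ref{poisson}), this system is closed and equivalent to (\ref{p1})--(\ref{p4}). No approximation in $k$ has been made.

\subsection{Stability condition}

Fix an interval $[t_1,t_2]$ on which $\xi\ne0,4$, and set
\[
\Theta=\frac{k^2}{a^2}u_m-\frac{\dot\phi\,Z}{Mc_s^2},\qquad Y=(Z,\,k\psi,\,\Delta_r,\,ku_r,\,\Delta_m,\,\Theta).
\]
The terms $k^2\psi$ cancel in $\dot\Theta$. Hence $\dot Y=(kA+B)Y$, where $B(t,k)$ is bounded uniformly for $k\ge1$ and $A(t)$ is block diagonal:
\[
A=\begin{pmatrix}0&Mc_s^2/a^2\\-1/M&0\end{pmatrix}\oplus
\begin{pmatrix}0&-1/a^2\\1/3&0\end{pmatrix}\oplus
\begin{pmatrix}0&0\\0&0\end{pmatrix}.
\]
Its eigenvalues are $\pm\sqrt{-c_s^2}/a$, $\pm i/(\sqrt3a)$ and $0$. We diagonalize each block by a $C^1$ change of basis independent of $k$. The new remainder is again bounded, say by $b$.

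\begin{itemize}
\item If $c_s^2>0$, the diagonal part is anti-Hermitian. The norm of the solution grows at most by the factor $e^{b(t_2-t_1)}$, for all $k\geq1$.

\item If $c_s^2<0$, put $\kappa=|c_s|/a$. Let $y_+$ be the modulus of the component with eigenvalue $\kappa$, and $y_-$ the norm of the others. Then
\[
\dot y_+\ge(k\kappa-b)y_+-by_-,\qquad \dot y_-\le b(y_++y_-).
\]
For $k\min\kappa>4b$ the cone $y_-\le y_+$ is invariant, and in it $\dot y_+\ge(k\kappa-2b)y_+$. So there are solutions with
\begin{equation}
|Y(t_2)|\ge C\exp\left(k\int_{t_1}^{t_2}\frac{|c_s|}{a}\,dt\right)|Y(t_1)|, \label{growth}
\end{equation}
where $C>0$ is independent of $k$.
\end{itemize}

The growth (\ref{growth}) rules out any Sobolev estimate with a finite loss of derivatives. We conclude that, \emph{for every $\Lambda(G)$, the linearized equations are ill-posed where $0<\xi<4$, and well-posed where $\xi<0$ or $\xi>4$.} The scalar mode is superluminal for $\xi<0$ and subluminal for $\xi>4$. At $\xi=0$ its kinetic term vanishes. We call a solution \emph{gradient-stable} on an interval if it stays outside the open strip $0<\xi<4$ there. This is a necessary condition for well-posedness.

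As a check, in the notation of \cite{bs} the theory (\ref{horn}) has $\alpha_B=\alpha_T=0$, $\alpha_M=-\xi/\mu$ and $\alpha_K=\xi^2/\mu$. The general Horndeski sound speed then reduces to $[2\alpha_MH^2-2\dot H-\sum_I\beta_I]/(\alpha_KH^2)$, which equals (\ref{cs}). Linder \cite{linder} studied the class $\alpha_B=0$ with $\alpha_M$ as a free function, and noted that stability restricts its sign. Here $\alpha_M$ is fixed by (\ref{kg}), so stability is a question about the background flow.

\section{Dynamical analysis}
\label{sec4}

\subsection{Dimensionless variables}

In this section $\mu>0$, $V>0$, $H>0$, $\rho_m>0$ and $\rho_r\ge0$. A prime denotes the derivative with respect to $\tau=\ln a$. We use the $H$-normalized variables \cite{clw,pal}
\[
x=\frac{\xi^2}{6\mu},\qquad y=\frac{GV}{3H^2},\qquad \Omega_I=\frac{G\rho_I}{3H^2},\qquad x+y+\Omega_m+\Omega_r=1,
\]
and $\Omega_G=x+y$. We also define
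\[
W=\frac{a^3H}{G},\qquad m=a^3\rho_m,\qquad r=a^3\rho_r,\qquad U=a^3V,
\]
so that $m$ is constant and $r\propto1/a$. Equations (\ref{fried})--(\ref{kg}) give
\begin{equation}
\dot W=\frac m2+\frac r3+U,\qquad \frac{d}{dt}(\xi W)=m+r+(1-\lambda)U. \label{W}
\end{equation}
In particular $W$ increases, so the expansion never stops. From (\ref{W}) and (\ref{hdot}),
\begin{align}
\xi'&=\tfrac32\Omega_m(2-\xi)+\Omega_r(3-\xi)+3y(1-\lambda-\xi), \label{xieq}\\
1+q&=-\frac{\dot H}{H^2}=\frac{\xi(\xi-2)}{2\mu}+\tfrac32\Omega_m+2\Omega_r , \label{q}
\end{align}
where $q$ is the deceleration parameter. Four consequences hold for every potential.

\begin{itemize}
\item The dust point with $y=0$ has $\xi=2$ and $c_s^2=-1$. This is the $\Lambda$CDM-like point $A_4$ of \cite{pal}. The corresponding radiation point has $\xi=3$ and $c_s^2=-1/3$. These values do not depend on $\mu$.

\item The effective fluid defined by $3H^2=G(\rho+\rho_G)$ and $2\dot H+3H^2=-G(p+p_G)$ obeys
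\begin{equation}
G(\rho_G+p_G)=\mu\dot\phi^2-2H\dot\phi=\tfrac12\mu\dot\phi^2\,(1+c_s^2).
\end{equation}
So for $\dot G\neq0$, the condition $w_G\le-1$ is equivalent to $c_s^2\le-1$. Every phantom phase is ill-posed.

\item If $0\le c_s^2\le1$, then $\xi\ge4$ and (\ref{q}) gives $1+q\ge4/\mu$. Hence \emph{gradient-stable subluminal acceleration requires $\mu>4$.}

\item At $\xi=0$ we have $\xi'=3(\Omega_m+\Omega_r)+3(1-\lambda)y$. The matter point $A_0$ of \cite{pal} is therefore not a solution of the field equations, and the de Sitter point $P_1$ is one only where $\lambda=1$. They appear as equilibria in the variable $x\propto\xi^2$ because $x'$ vanishes at every turning point of $G$.
\end{itemize}

\subsection{Global attractors for the power-law potential}

Let $\lambda$ be constant. We treat the potential as a third component, $\Omega_V=y$, and put $X=\xi/\sqrt{6\mu}$. For $I=m,r,V$ define
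\[
\gamma_I=\left(\tfrac32,\,1,\,3\right),\qquad b_I=\frac{(2,\,3,\,1-\lambda)}{\sqrt{6\mu}},\qquad g_I(X)=\gamma_I(1-b_IX),\qquad \bar\gamma=\sum_I\gamma_I\Omega_I .
\]
Since $\Omega_I=a^6\rho_I/(3GW^2)$ with $\rho_V=V$, and $W'/W=\bar\gamma$, the system is
\begin{equation}
X'=\sum_I\gamma_I\Omega_I(b_I-X),\qquad \Omega_I'=2\Omega_I\left(g_I(X)-\bar\gamma\right), \label{sys}
\end{equation}
on the compact set $X^2+\sum_I\Omega_I=1$, $\Omega_I\ge0$. We show that \emph{every solution converges, as $\tau\to\infty$, to the point listed below for its values of $\mu$ and $\lambda$.} The points have $\Omega_r=0$ and are named as in \cite{pal}.

\begin{itemize}
\item Point $A_2$, with $\xi=\sqrt{6\mu}$, is the attractor for $\sqrt{6\mu}\le\min(2,1-\lambda)$. It then has $c_s^2\le-1$.

\item Point $A_3$, with $\xi=1-\lambda$ and $\Omega_m=0$, is the attractor for $6\mu>(1-\lambda)^2$ and $3\mu\ge\lambda(\lambda-1)$. It has $c_s^2=(\lambda+3)/(\lambda-1)$, and it accelerates for $\lambda^2<1+2\mu$.

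\item Point $A_4$, with $\xi=2$ and $y=0$, is the attractor for $2<3\mu\le-2\lambda$. It has $c_s^2=-1$.

\item Point $A_5$, with $\xi=-3\mu/\lambda$, $y=(3\mu+2\lambda)/(2\lambda^2)$ and $\Omega_m=(\lambda^2-\lambda-3\mu)/\lambda^2$, is the attractor for $-2\lambda<3\mu<\lambda(\lambda-1)$. It has $c_s^2=1+4\lambda/(3\mu)$. It accelerates only for $-3<\lambda<0$, and then $c_s^2<0$.
\end{itemize}

These ranges cover all parameters. Indeed, as $\mu$ increases from zero we meet $A_2,A_4,A_5,A_3$ for $\lambda<-1$, then $A_2,A_3$ for $-1\le\lambda<1$, only $A_3$ for $\lambda=1$, and $A_5,A_3$ for $\lambda>1$.

In the range of $A_2$ all $b_I\ge1$. Thus $X'\ge(1-X)(1-X^2)$, and $X\to1$.

For the other three points we use a monotone function of the type developed by Heinzle and Uggla \cite{hu}; see \cite{stt} for related convergence results. Denote the point by a star. We have
\[
g_r=g_m-\tfrac12,\qquad g_V-g_m=\tfrac12\left(3+\lambda\xi/\mu\right).
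\]
The stated ranges therefore say exactly that the point exists with $|X_*|<1$, and that $g_I(X_*)\le\bar\gamma_*$ for all $I$. Define
\[
\mathcal M=\frac{\prod_I\Omega_I^{\,p_I}}{(1-X_*X)^2},\qquad p_I=\frac{\Omega_{I*}}{1-X_*^2},
\]
omitting the factors with $p_I=0$. From (\ref{sys}),
\[
\frac{\mathcal M'}{2\mathcal M}=\sum_Ip_Ig_I(X)-\frac{\sum_I\Omega_Ig_I(X_*)}{1-X_*X}.
\]
The equation $X'=0$ at the point gives $\sum_Ip_Ig_I(X)=\bar\gamma_*(1-X_*X)/(1-X_*^2)$. Hence
\begin{equation}
\frac{\mathcal M'}{2\mathcal M}=\frac{\bar\gamma_*(X-X_*)^2}{(1-X_*^2)(1-X_*X)}+\frac{\sum_I\Omega_I\left[\bar\gamma_*-g_I(X_*)\right]}{1-X_*X}\ \ge0 . \label{mono}
\end{equation}
The function $\mathcal M$ is continuous on the compact phase space and positive initially. It is therefore a positive constant on the $\omega$-limit set, where (\ref{mono}) forces $X\equiv X_*$ and $\Omega_r=0$. The constraint and the condition $X'=0$ are then two linear equations for $\Omega_m$ and $y$. They have a unique solution unless $\xi_*=2=1-\lambda$. In that case the point is $A_3$ and $g_m(X_*)<\bar\gamma_*$, so (\ref{mono}) gives $\Omega_m=0$. This proves the convergence.

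These global conditions replace the local ones of \cite{pal}, and do not always agree with them. For instance, $A_4$ is reported there to be stable for some $\lambda>13/3$, but near that point $y/\Omega_m\propto a^{3+2\lambda/\mu}$ grows.

From the list, the attractor has a finite positive $c_s^2$ if and only if $\lambda>1$, or $\lambda<-3$ and $3\mu>-4\lambda$. Moreover, an accelerated attractor outside the strip must be $A_3$, so it requires
\begin{equation}
\lambda^2<1+2\mu . \label{acc}
\end{equation}
It remains to see whether such an attractor can be reached without passing through the strip.

\subsection{Duration of the stable eras}

We return to an arbitrary potential. Suppose that a solution is gradient-stable on $[t_1,t_2]$. By continuity, either $\xi\le0$ throughout or $\xi\ge4$ throughout. We define $\mathcal D=-\xi W$ in the first case and $\mathcal D=(\xi-4)W$ in the second. Then $0\le\mathcal D\le|\xi|W$, and (\ref{W}) gives
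\begin{equation}
\dot{\mathcal D}=-m-r-(1-\lambda)U\quad(\xi\le0),\qquad
\dot{\mathcal D}=-m-\frac r3-(3+\lambda)U\quad(\xi\ge4). \label{margin}
\end{equation}
Outside the strip $\dot H<0$ by (\ref{q}), and $|\dot\phi|\le\sqrt{6/\mu}\,H$. So a solution cannot end at a finite time while it is gradient-stable. We measure the length of the interval by
\begin{equation}
\mathcal N=\Omega_m(t_1)H(t_1)\,(t_2-t_1)=\frac{m\,(t_2-t_1)}{3W_1},
\end{equation}
where subscripts $1$ and $2$ denote values at $t_1$ and $t_2$.

\subsubsection{Slowly varying cosmological term}

Assume that $|d\ln\Lambda/d\ln G|\le2$, that is, $-3\le\lambda\le1$, with $\lambda$ not necessarily constant. This class contains constant $\Lambda$ and the fixed-point law $G\Lambda=\text{const}$ of \cite{ber}. Both equations (\ref{margin}) give $\dot{\mathcal D}\le-m$. Therefore $m(t_2-t_1)\le|\xi_1|W_1$, or
\begin{equation}
\mathcal N\le\sqrt{\frac{2\mu x_1}{3}}\le\sqrt{\frac{2\mu}{3}} . \label{bound1}
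\end{equation}
The first inequality is sharp. It is an equality for $\lambda=1$ and $\rho_r=0$, when $t_2$ is the time at which $\xi$ reaches $0$ from below.

By (\ref{W}), in this class $\xi W$ always increases and $(\xi-4)W$ always decreases. Hence \emph{every solution enters the strip $0<\xi<4$ within the time allowed by (\ref{bound1}), and never leaves it.} The constant $2$ in the hypothesis is optimal, because every power law outside this range has, for large $\mu$, an attractor with $c_s^2>0$.

\subsubsection{Power laws and potentials of bounded slope}

Let $L=\max(3,\frac32\sqrt\mu)$. We prove that \emph{if $|\lambda|\le L$ and $\Omega_G\le1/4$ on a gradient-stable interval, then}
\begin{equation}
\mathcal N\le L^2=\max\left(9,\tfrac94\mu\right). \label{bound2}
\end{equation}
Condition (\ref{acc}) implies $|\lambda|\le L$. So this bound applies to every power law whose attractor accelerates and lies outside the strip.

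The assumption $\Omega_G\le1/4$ gives $U\le(m+r)/3$ and $|\xi|\le\sqrt{3\mu/2}\le5L/6$. If $\mu<4$, then $|\lambda|\le3$ and (\ref{margin}) gives $\dot{\mathcal D}\le-m/3$. Hence $\mathcal N\le|\xi_1|<L^2$.

Let now $\mu\ge4$. We have $|\lambda\xi|/\mu\le\frac32\sqrt{6x}$ and $W'/W\le\frac32(1-x+y)\le\frac32(\frac54-2x)$. Therefore
\[
\left(\ln\frac UW\right)'=3+\frac{\lambda\xi}{\mu}-\frac{W'}{W}\ge\frac32\left(\sqrt{2x}-\frac{\sqrt3}{2}\right)^2\ge0,
\]
and $U/W$ does not decrease.

Let $t_*$ be the first time in $[t_1,t_2]$ at which $LU\ge m/2$, and put $t_*=t_2$ if there is none. Before $t_*$, equations (\ref{W}) and (\ref{margin}) give $\dot{\mathcal D}+\dot W\le LU-m/2\le0$. Thus
\[
\tfrac12m\,(t_*-t_1)\le W(t_*)-W_1\le|\xi_1|W_1 .
\]
If $t_*<t_2$, then $W_2\ge(m+r_2)(t_2-t_*)/3$, because $r$ decreases. Combining this with the monotonicity of $U/W$,
\[
\frac{m+r_2}{3}\ge U_2\ge\frac{m\,W_2}{2L\,W(t_*)}\ge\frac{m\,(t_2-t_*)}{2L\,W(t_*)}\,\frac{m+r_2}{3}.
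\]
So $m(t_2-t_*)\le2L(1+|\xi_1|)W_1$. Adding the two estimates and using $L\ge3$, we find
\[
3\mathcal N\le2|\xi_1|+2L(1+|\xi_1|)\le\tfrac{11}{3}L+\tfrac53L^2\le3L^2,
\]
which is (\ref{bound2}).

To see the size of these bounds, take $t_1$ at the temperature $1\,$MeV and $t_2$ at the end of the matter era. The standard thermal history \cite{planck} has $\Omega_m(t_1)\approx7\times10^{-7}$, $H(t_1)\approx0.7\,{\rm s}^{-1}$ and $t_2\approx2\times10^{17}\,$s, so $\mathcal N\approx10^{11}$. In order of magnitude, reproducing this history without instability requires
\begin{equation}
\mu\gtrsim10^{22}\quad\text{under (\ref{bound1})},\qquad \mu\gtrsim10^{10}\quad\text{under (\ref{bound2})}.
\end{equation}

\subsubsection{Exponential potential}

For $V=V_0e^{\lambda_0G}$, the second family in \cite{pal}, we have $\lambda=\lambda_0G$.

\begin{itemize}
\item If $\lambda_0>0$, then $\dot{\mathcal D}\le-m$ on the branch $\xi\ge4$. So (\ref{bound1}) limits every subluminal gradient-stable era.

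\item If $\lambda_0<0$, then $\dot{\mathcal D}\le-m$ on the branch $\xi\le0$. Suppose instead that $\xi\ge4$ for all $t\ge t_1$. Then $Ga^{-4/\mu}$ does not decrease, and $a\to\infty$ because $3H^2\ge G_1m/a^3$. It follows that $|\lambda|U\to0$. Eventually $\dot{\mathcal D}\le-m/2$, which contradicts $\mathcal D\ge0$.
\end{itemize}
Hence no solution remains both gradient-stable and subluminal, and for $\lambda_0<0$ none remains gradient-stable.

\subsection{A stable exact solution}

By (\ref{margin}), the strip can be avoided indefinitely only if the slope of the potential competes with the matter density. This suggests a sum of powers of $G$ which track the fluids, in analogy with sums of exponentials in quintessence \cite{bcn}. Let $\mu>4$ and choose $\xi_0$ with
\[
\xi_0>4,\qquad \xi_0(\xi_0-2)<2\mu .
\]
Put $s=\xi_0/\mu$ and $\sigma=s(\xi_0-1)$. Then $0<s<1$, $\sigma-s<2$ and $\sigma<3$. For positive constants $V_0,\rho_{m0},\rho_{r0}$, consider the positive potential
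\begin{equation}
V=V_0G^{1-\xi_0}+\frac{s(\xi_0-2)}{2(3-\sigma)}\,\rho_{m0}\,G^{-3/s}+\frac{s(\xi_0-3)}{3(4-\sigma)}\,\rho_{r0}\,G^{-4/s}, \label{pot}
\end{equation}
in units where $G=1$ at $a=1$. Substitution shows that (\ref{fried})--(\ref{kg}) are solved by $\rho_m=\rho_{m0}a^{-3}$, $\rho_r=\rho_{r0}a^{-4}$ and
\begin{equation}
G=a^s,\qquad H^2=a^s\left[\frac{4\rho_{r0}}{3(4-\sigma)}\,a^{-4}+\frac{\rho_{m0}}{3-\sigma}\,a^{-3}+\frac{2V_0}{6-s\xi_0}\,a^{-\sigma}\right]. \label{exact}
\end{equation}
This solution has $\xi=\xi_0$, so $c_s^2=1-4/\xi_0\in(0,1)$ at all times. For small $\rho_{r0}$ and $V_0$ the three terms dominate in turn. They give a radiation era with $\Omega_G=\sigma/4$, a matter era with $\Omega_G=\sigma/3$, and a final era with $q=(\sigma-s)/2-1<0$. As $\mu\to\infty$ at fixed $\xi_0$, the function $H(a)$ tends to that of $\Lambda$CDM, while $c_s^2$ is unchanged.

We now show that neither the initial data nor the amount of radiation has to be tuned exactly. Take any solution for the potential (\ref{pot}). Normalize $a$ so that $m=\rho_{m0}$, and write $\rho_r=\theta\rho_{r0}a^{-4}$ and $\omega=a^s/G$. Then $(\xi-\xi_0)W=-\mu a^{3-s}\dot\omega$, and (\ref{W}) becomes
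\begin{equation}
\mu\frac{d}{dt}\left(a^{3-s}\dot\omega\right)+C_m\left(\omega^{3/s}-1\right)+\frac{C_r}{a}\left(\omega^{4/s}-\theta\right)=0, \label{osc}
\end{equation}
with $C_m=(\xi_0/2-1)\rho_{m0}>0$ and $C_r=(\xi_0/3-1)\rho_{r0}>0$. Define
\[
\varrho=C_m+\frac{C_r}{a},\qquad f=\frac{C_r}{a\varrho},\qquad \Phi_j=\int_1^\omega\left(u^{j/s}-1\right)du,\qquad \mathcal K=\frac{\mu a^{3-s}\dot\omega^2}{2\varrho}.
\]
These satisfy $0<f<1$, $f'=-f(1-f)$ and $0\le\Phi_3\le\Phi_4$. For the function
\[
\mathcal E=\mathcal K+(1-f)\Phi_3+f\left[\Phi_4-(\theta-1)(\omega-1)\right],
\]
equation (\ref{osc}) gives
\begin{equation}
\mathcal E'=-(3-s-f)\mathcal K+f(1-f)\left[\Phi_3-\Phi_4+(\theta-1)(\omega-1)\right]\le-f'\,|\theta-1|\,|\omega-1| .
\end{equation}
As long as $|\omega-1|\le1/2$, integration from any initial time $\tau_1$ yields
\begin{equation}
\mathcal K+\Phi_3\le\mathcal E(\tau_1)+|\theta-1| . \label{lyap}
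\end{equation}
If the right-hand side is smaller than both $\Phi_3(1/2)$ and $\Phi_3(3/2)$, then $|\omega-1|$ never reaches $1/2$ and (\ref{lyap}) persists. Moreover,
\[
\mathcal K=\frac{\omega\,(\xi-\xi_0)^2}{6\mu\,(\Omega_m+\Omega_r)}\,\frac{m+r}{\varrho},
\]
and for $\theta$ near $1$ the last factor lies between two positive constants. Thus small $\mathcal K$ implies small $|\xi-\xi_0|$. Conversely, $\mathcal E(\tau_1)$ is small if $\Omega_m+\Omega_r$ is bounded below at $\tau_1$ and $(\omega,\xi,\theta)$ is close to $(1,\xi_0,1)$.

It follows that \emph{all solutions which start in the radiation or matter era with $(\omega,\xi,\theta)$ in a neighbourhood of $(1,\xi_0,1)$ have $0<c_s^2<1$ for all later times. The neighbourhood does not depend on how early they start.} Along these solutions $G/a^s$ is bounded above and below, so $\Omega_m+\Omega_r\to0$ because $\sigma<3$. By (\ref{q}) they end up accelerating, once the neighbourhood is small enough. Together with the necessary condition found above, this proves that \emph{stable and subluminal accelerating solutions exist, for some potential, if and only if $\mu>4$.}

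\section{Conclusions}
\label{sec5}

We have studied the viability of the varying $G$ and $\Lambda$ theory of \cite{ber} beyond the local analysis of its critical points. The constraint (\ref{hidden}) ties the foliation to the surfaces of constant $G$ and leaves one scalar mode. This mode is a ghost for $\mu<0$. For $\mu>0$ it makes the linearized equations ill-posed whenever $0<d\ln G/d\ln a<4/\mu$.

This changes the conclusion of \cite{pal}. The $\Lambda$CDM-like point and all phantom phases lie in the unstable strip. If $|d\ln\Lambda/d\ln G|\le2$, every expanding solution with dust ends in the strip. For power laws we found the global attractor for all parameters, and showed that a gradient-stable history from nucleosynthesis to an accelerated attractor needs $\mu\gtrsim10^{10}$. On the other hand, the theory is not excluded as a whole. The potential (\ref{pot}) supports an open set of stable and subluminal histories, and $\mu=4$ is the exact threshold for subluminal acceleration.

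The instability results concern the linearized equations of the action (\ref{action}). Terms with higher spatial derivatives would modify the growth (\ref{growth}) at short wavelengths, and nonlinear well-posedness has not been addressed. The background results assume $\Lambda>0$ and spatial flatness. The potential (\ref{pot}) was constructed for stability and not derived from a renormalization group trajectory. Its comparison with cosmological data, and with local bounds on $\dot G/G=sH$, remains to be done.

\end{document}
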